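\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Vscr}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\K}{\mathrm{K}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\Perf}{\mathcal{P}\mathrm{erf}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\newcommand{\we}{\simeq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
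\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{Undecidability for exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that no algorithm decides whether an exceptional collection on a smooth projective rational variety can be made longer. More precisely, the integer solutions of any polynomial equation can be realized as the numerical invariants of the exceptional objects in the orthogonal complement of such a collection.

\paragraph{Key Words.} Derived categories, semiorthogonal decompositions, exceptional objects, and Hilbert's tenth problem.

\paragraph{Mathematics Subject Classification 2020.} 14F08, 16E45, 03D35, 11U05.
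\end{abstract}

\section{Introduction}

To study the rationality of a variety $X$ through its derived category, as in~\cite{kuznetsov-rationality,auel-bernardara}, one splits off simple pieces from $\Perf(X)$ for as long as possible and examines what is left. The simplest pieces are exceptional objects. Antieau and Elmanto~\cite{antieau-elmanto} showed that the semiorthogonal decompositions of a category form a sheaf of sets, which tells us exactly when a decomposition that we already have will descend. This paper is about finding the decompositions in the first place. There are two basic problems.

\begin{question}[Maximality]\label{q:1}
Let $E_1,\ldots,E_s$ be an exceptional collection on a smooth projective variety $X$, so that
$$\Perf(X)=\langle\Ascr,E_1,\ldots,E_s\rangle.$$
How can one tell whether the collection is maximal, that is, whether $\Ascr$ has no exceptional object?
\end{question}

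\begin{question}[Classification]\label{q:2}
Which classes in $\K_0(\Ascr)$ come from exceptional objects?
\end{question}

Both have good answers in the classical cases. On $\PP^2$, the ranks of the exceptional bundles are the Markov numbers~\cite{rudakov}. On a del Pezzo surface, every exceptional collection extends to a full one~\cite{kuleshov-orlov}, and the same holds for representations of an acyclic quiver~\cite{crawley-boevey}. We show that in general Markov's equation can be replaced by any equation at all.

By a {\bf tower} we mean a variety obtained from a point by repeatedly forming projective bundles. A tower is smooth, projective and rational, and it has a full exceptional collection of line bundles.

\begin{theorem}[Realization, Theorem~\ref{thm:algebra} and Proposition~\ref{prop:geometric}]\label{thm:realization}
There is an algorithm which, given $f\in\ZZ[z_1,\ldots,z_r]$, produces a tower $X$ over $\QQ$, an exceptional collection $E_1,\ldots,E_s$ on $X$ with right orthogonal $\Ascr$, and a homomorphism $\lambda\colon\K_0(\Ascr)\to\ZZ\times\ZZ^r$ such that
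$$\{\lambda[E]: E\in\Ascr_k\text{ is exceptional}\}=\{\pm(1,z): z\in\ZZ^r,\ f(z)=0\}$$
for every field $k$ of characteristic zero.
\end{theorem}

Here $\K_0(\Ascr_k)=\K_0(\Ascr)$, and the sign accounts for shifts. By the theorem of Davis--Putnam--Robinson--Matiyasevich~\cite{matiyasevich}, no algorithm decides whether $f$ has an integer zero. So, Question~\ref{q:1} has no effective answer.

\begin{theorem}[Undecidability, Corollary~\ref{cor:undecidable}]\label{thm:undecidable}
Neither of the following problems is algorithmically decidable.
\begin{enumerate}
\item[{\rm (i)}] Given an exceptional collection on a tower over $\QQ$, is it maximal?
\item[{\rm (ii)}] Given a smooth finite-dimensional dg algebra $R$ over $\QQ$, does $\Perf(R)$ contain an exceptional object?
\end{enumerate}
The same is true if the questions are asked after extending scalars to $\CC$.
\end{theorem}

We do not prove that the existence of a full exceptional collection, or of a nontrivial semiorthogonal decomposition, on a given variety is undecidable. Our obstruction applies only to exceptional objects, and the dimension of $X$ depends on $f$.

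The main difficulty is to control \emph{all} exceptional objects in a category whose objects cannot be classified. The Euler form supplies a single equation, $\chi(v,v)=1$, which is far too little. Our starting point is that, when the Euler form is symmetric, each grading on the category supplies one more quadratic equation. We encode $f$ in a quiver with relations, add gradings which record its equations, and then modify the resulting algebra until it is smooth and its Euler form is symmetric. The modifications preserve the exceptional objects attached to zeros of $f$.

The encoding is carried out in Section~\ref{sec:equations} and the extra equations are found in Section~\ref{sec:trace}. We build the smooth algebras in Section~\ref{sec:smooth} and the varieties in Section~\ref{sec:geometry}. Section~\ref{sec:examples} contains examples.

It was already known that exceptional collections can behave badly. Bondal and Kuznetsov~\cite{kuznetsov-jh} found an exceptional object which is not part of a full collection, although its category has one. Krah~\cite{krah} found a phantom on a rational surface, and Liu--Shen~\cite{liu-shen} found phantoms for dg quivers with three vertices. In these examples the Euler form of the complement does not represent $1$, so maximality is visible in $\K_0$. In a different direction, Lin--Zhang--Zhang~\cite{lin-zhang-zhang} recently showed that a full exceptional collection does not force rationality. For undecidable problems elsewhere in algebraic geometry, see~\cite{poonen}. We know of no earlier undecidability theorem for exceptional objects.

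Several of our tools have predecessors. The trace formula of Section~\ref{sec:trace} is an algebraic, first-order version of the $q$-intersection numbers of Seidel--Solomon~\cite{seidel-solomon}. The row and column operations of Section~\ref{sec:smooth} are instances of the twisted tensor products which Orlov~\cite{orlov-twisted} used to construct smooth dg algebras with prescribed Euler forms. Lemma~\ref{lem:auslander} is a form of Auslander's construction~\cite{auslander}, and the passage to a directed quiver is in the spirit of Efimov's compactifications~\cite{efimov}. Lemma~\ref{lem:tower} is Orlov's realization theorem~\cite{orlov-gluing}. We include a proof because we need to know the complement.

\paragraph{Notation.}
Modules are left modules and paths compose like functions. We write $\chi(E,F)$ for the Euler characteristic of $\RHom(E,F)$ and $\str$ for the supertrace. In a semiorthogonal decomposition $\langle\Ascr,\Bscr\rangle$ we have $\RHom(\Bscr,\Ascr)=0$. An object $E$ of a $k$-linear category is {\bf exceptional} if $\RHom(E,E)\we k$.

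\paragraph{Conventions.}
The ground field is $\QQ$ unless we say otherwise, and $k$ denotes an extension of $\QQ$. Categories are idempotent complete pretriangulated dg categories. We use the following standard facts; see~\cite{bondal-kapranov,orlov-gluing}. A proper category with a semiorthogonal decomposition is smooth if and only if its components are. In that case the components are admissible, so that they can be mutated. A category $\langle\Ascr,\Bscr\rangle$ is determined by $\Ascr$, $\Bscr$ and the gluing bimodule. Over a smooth proper dg algebra, a module is perfect if and only if its total cohomology is finite-dimensional.

\section{Equations and quivers}\label{sec:equations}

Call an algebra {\bf directed} if it is the quotient of the path algebra of a finite acyclic quiver by relations of length at least two. The goal of this section is the following result.

\begin{proposition}\label{prop:directed}
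Given $f\in\ZZ[z_1,\ldots,z_r]$, one can compute a directed algebra $A$ with an even number of vertices, bounded complexes $M_0,\ldots,M_p$ of finite-dimensional $A$-bimodules, and a homomorphism $(\ell,\lambda')\colon\K_0(A)\to\ZZ\times\ZZ^r$ with the following properties. Put $b_j(v,w)=\chi(v,M_j\otimes^\L_Aw)$.
\begin{enumerate}
\item[{\rm (a)}] We have $\chi(v,w)+b_0(v,w)=\ell(v)\ell(w)$ for all $v,w\in\K_0(A)$.
\item[{\rm (b)}] If $\ell(v)=1$ and $b_j(v,v)=0$ for $1\leq j\leq p$, then $f(\lambda'(v))=0$.
\item[{\rm (c)}] For each integer zero $z$ of $f$ there is an exceptional object $E\in\Perf(A)$ with $\ell[E]=1$, $\lambda'[E]=z$, and $\RHom(E,M_j\otimes^\L_AE)\we 0$ for $0\leq j\leq p$.
\end{enumerate}
\end{proposition}

\subsection{A normal form}

Substitute $z_i=z_i^+-z_i^-$ and write the result as $f^+-f^-$, where $f^\pm$ are nonzero polynomials with nonnegative coefficients. Both can be computed from $1$ and the $z_i^\pm$ by additions and multiplications. Introduce an unknown for each input and each intermediate value, and equate the two outputs. We obtain a system $\Sigma$ of $q$ equations in unknowns $n_1,\ldots,n_m$, each of one of the forms
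\begin{equation}\label{eq:forms}
n_1=1,\qquad n_l=n_in_j,\qquad n_l=n_in_j+n_{i'}n_{j'}.
\end{equation}
For instance, a sum is written $n_l=n_in_1+n_{i'}n_1$. Let $\pi\colon\ZZ^m\to\ZZ^r$ be the linear map $z^+-z^-$. Then $\pi$ takes every integer solution of $\Sigma$ to a zero of $f$, and every integer zero of $f$ is the image of a solution in \emph{positive} integers. Adding an unused unknown if necessary, we assume that $m$ is odd.

\subsection{Presentations}

\begin{definition}
A {\bf presentation} $\Pi$ is a finite quiver with a finite list of relations. Each relation $\rho$ is a linear combination of paths of positive length with common source $s\rho$ and target $t\rho$. For representations $V,W$ satisfying the relations, let $\C_\Pi(V,W)$ be the complex
$$\bigoplus_i\Hom(V_i,W_i)\to\bigoplus_a\Hom(V_{sa},W_{ta})\to\bigoplus_\rho\Hom(V_{s\rho},W_{t\rho})$$
in degrees $0,1,2$, where the sums run over vertices, arrows and relations. The first differential takes $(\phi_i)$ to $(W_a\phi_{sa}-\phi_{ta}V_a)$. The second differentiates the relations: on $(\xi_a)$, a path $a_1\cdots a_d$ contributes $\sum_cW_{a_1}\cdots W_{a_{c-1}}\xi_{a_c}V_{a_{c+1}}\cdots V_{a_d}$.

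The Euler characteristic of this complex is a bilinear form $\chi_\Pi$ in the dimension vectors. We call $V$ {\bf $\Pi$-exceptional} if the cohomology of $\C_\Pi(V,V)$ is $\QQ$, in degree zero.
\end{definition}

Suppose that $\Pi'$ is obtained from $\Pi$ by adding arrows and relations, and that $V$ is a representation of $\Pi'$. The kernel of the projection $\C_{\Pi'}(V,V)\to\C_\Pi(V,V)$ is a two-term complex, whose differential is the Jacobian of the new relations with respect to the new arrows. We call the extension {\bf nondegenerate} at $V$ if this Jacobian is bijective. In that case, $V$ is $\Pi'$-exceptional as soon as it is $\Pi$-exceptional.

\subsection{Numbers}

Take vertices $0,1,\ldots,m$. At each vertex $i\geq1$ put loops $x,h$ and an arrow $u\colon0\to i$, with relations
$$hx-2xh,\qquad hu-u.$$
We omit the index $i$ from the names of arrows. The Euler form of this presentation is $v_0w_0$.

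Given positive integers $n_1,\ldots,n_m$, let $V_0=\QQ$ and let $V_i$ have basis $\mathbf e_0,\ldots,\mathbf e_{n_i-1}$. Set
$$u(1)=\mathbf e_0,\qquad x\mathbf e_a=\mathbf e_{a+1},\qquad h\mathbf e_a=2^a\mathbf e_a,$$
where $\mathbf e_{n_i}=0$.

\begin{lemma}\label{lem:numbers}
The representation $V$ is exceptional for this presentation.
\end{lemma}

\begin{proof}
Since $V_0$ generates $V$, we have $\H^0=\QQ$. The Euler characteristic is $1$, so it is enough to show that $\H^2=0$. At vertex $i$, the second differential takes variations $(\xi,\eta,\upsilon)$ of $(x,h,u)$ to
$$\bigl(h\xi-2\xi h+\eta x-2x\eta,\ (h-1)\upsilon+\eta\mathbf e_0\bigr).$$
Varying $\xi$ gives all matrix units in positions $(a,b)$ with $a\neq b+1$. Varying $\upsilon$ gives all $\mathbf e_a$ with $a>0$. For a diagonal matrix $\eta$ with entries $\eta_a$, the remaining coordinates are $\eta_{b+1}-2\eta_b$ and $\eta_0$, and these can be prescribed freely.
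\end{proof}

We now make a sequence of nondegenerate extensions. Each adds one arrow and one relation with the same endpoints, so the Euler form remains $v_0w_0$. The first three are made at every vertex $i\geq1$. We write $n=n_i$ and $\mu=2^{n-1}$.

\begin{enumerate}
\item[(1)] For $\nu\in\{1,5\}$, add $w_\nu\colon0\to i$ with relation $w_\nu-\nu xw_\nu-u$. In $V$, set $w_\nu=\sum_a\nu^a\mathbf e_a$. The Jacobian is $1-\nu x$, which is unipotent.

\item[(2)] Add $y\colon i\to0$ with relation $yh-yw_1y$. Set $y=\mu\mathbf e_{n-1}^*$. The Jacobian is $\xi\mapsto\xi(h-\mu)-\xi(w_1)y$. If $\xi$ is in its kernel, then evaluation at $\mathbf e_{n-1}$ gives $\xi(w_1)=0$. Hence $\xi(h-\mu)=0$, so $\xi$ is a multiple of $\mathbf e_{n-1}^*$ which kills $w_1$. Thus, $\xi=0$.

\item[(3)] Add a loop $g$ with relation $gx-3xg-guy+uy$. Set $g\mathbf e_a=3^a\mathbf e_a$. The Jacobian is $\xi\mapsto\xi x-3x\xi-\xi uy$. If $\xi$ is in its kernel, then evaluation at $\mathbf e_0,\ldots,\mathbf e_{n-2}$ gives $\xi\mathbf e_a=(3x)^a\xi\mathbf e_0$ for all $a<n$. Since $x^n=0$, evaluation at $\mathbf e_{n-1}$ gives $\mu\xi\mathbf e_0=0$. Thus, $\xi=0$.

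\item[(4)] For all $j,l\geq1$ and $\nu\in\{1,5\}$, add $\beta_\nu\colon j\to l$ with relation $\beta_\nu-g\beta_\nu x-w_\nu y$. Set
\begin{equation}\label{eq:beta}
\beta_\nu\mathbf e_{n_j-1-c}=2^{n_j-1}g^cw_\nu\qquad(0\leq c<n_j).
\end{equation}
The Jacobian $\xi\mapsto\xi-g\xi x$ is unipotent.
\end{enumerate}

Call the result $\Pi_0$. Thus, $V$ is $\Pi_0$-exceptional for every choice of positive integers $n_i$.

\subsection{Products}

We define $\Pi_0\subseteq\Pi_1\subseteq\cdots\subseteq\Pi_q$ by making one extension for each equation of $\Sigma$. All the new arrows act by zero on $V$.

For $n_1=1$, add a loop $\phi$ at $0$ and the relation $u\phi$ from $0$ to $1$. For $n_l=n_in_j$, add arrows $\phi\colon i\to j$ and $\psi\colon i\to l$ with relations
$$\psi-h\psi x-\beta_1\phi,\qquad\psi u.$$
For $n_l=n_in_j+n_{i'}n_{j'}$, add $\phi,\psi$ as before and also $\phi'\colon i'\to j'$ and $\psi'\colon i'\to l$, with relations
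$$\psi-h\psi x-\beta_1\phi,\qquad\psi'-h\psi'x-\beta_5\phi',\qquad\psi u+\psi'u.$$
In the three cases, the quadratic form $\chi_{\Pi_t}(v,v)-\chi_{\Pi_{t-1}}(v,v)$ is
\begin{equation}\label{eq:differences}
v_0v_1-v_0^2,\qquad v_0v_l-v_iv_j,\qquad v_0v_l-v_iv_j-v_{i'}v_{j'}.
\end{equation}

\begin{lemma}\label{lem:vandermonde}
If $(n_1,\ldots,n_m)$ is a positive solution of $\Sigma$, then $V$ is $\Pi_t$-exceptional for $0\leq t\leq q$.
\end{lemma}

\begin{proof}
We check that each extension is nondegenerate. In the first case the Jacobian is $u\colon\QQ\to V_1$, which is bijective since $n_1=1$. We treat the third case; for the second, omit the primed terms.

The new relations are linear in the new arrows, so they are their own linearization. The operator $\psi\mapsto\psi-h\psi x$ is invertible. We can therefore use the first two relations to eliminate $\psi=\sum_ah^a\beta_1\phi x^a$ and likewise $\psi'$. What remains is the map
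$$\Hom(V_i,V_j)\oplus\Hom(V_{i'},V_{j'})\to V_l,\qquad(\phi,\phi')\mapsto\sum_{a<n_i}h^a\beta_1\phi\mathbf e_a+\sum_{a<n_{i'}}h^a\beta_5\phi'\mathbf e_a.$$
By~\eqref{eq:beta}, the columns of its matrix are nonzero multiples of the vectors
$$h^ag^cw_\nu=\sum_{d<n_l}(2^a3^c\nu)^d\,\mathbf e_d.$$
Here $a<n_i$ and $c<n_j$ when $\nu=1$, while $a<n_{i'}$ and $c<n_{j'}$ when $\nu=5$. This is a Vandermonde matrix with distinct nodes $2^a3^c\nu$. It is square because the equation holds, and so it is invertible.
\end{proof}

Four kinds of cubic monomials occur in our relations: $yw_1y$, $guy$, $g\beta_\nu x$, and $h\psi x$ (also with $\psi'$). For each occurrence $abc$, add at the same stage an arrow $\gamma$ and the relation $\gamma-ab$, and then replace $abc$ by $\gamma c$. The first step is a nondegenerate extension. The second adds a multiple of one relation to another, which changes $\C_{\Pi_t}(V,V)$ by an automorphism of its last term. Neither affects the Euler form or Lemma~\ref{lem:vandermonde}.

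From now on, all monomials therefore have length one or two. The relations are linearly independent, since each contains a monomial found in no other: $hx$, $hu$, $w_\nu$, $yh$, $gx$, $\beta_\nu$, $u\phi$, $\psi$, $\psi'$, $\psi u$, or $\gamma$.

\subsection{Removing the cycles}

For $\Pi=\Pi_t$, define a presentation $\widehat\Pi$ with vertices $(i,0),(i,1),(i,2)$ for $0\leq i\leq m$. Its arrows are
$$(i,0)\xrightarrow{\tau}(i,1)\xrightarrow{\tau'}(i,2),\qquad a\colon(sa,0)\to(ta,1),\qquad a'\colon(sa,1)\to(ta,2),$$
for the vertices $i$ and arrows $a$ of $\Pi$. It has a relation $a'\tau-\tau'a$ for each $a$. It also has one relation for each relation of $\Pi$, obtained by replacing monomials $ab$ with $a'b$ and monomials $a$ with $\tau'a$. These relations are again linearly independent.

Let $\widehat V$ have the space $V_i$ at all three vertices over $i$, with $\tau=\tau'=1$ and with both $a$ and $a'$ acting as $V_a$. The diagonal inclusion
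\begin{equation}\label{eq:diagonal}
\C_\Pi(V,V)\to\C_{\widehat\Pi}(\widehat V,\widehat V)
\end{equation}
is a quasi-isomorphism. Indeed, in its cokernel the variations of $a'-a$ map isomorphically to the terms for the relations $a'\tau-\tau'a$. Modulo this acyclic subcomplex, the degree zero term maps isomorphically to the variations of $\tau$ and $\tau'$. Counting vertices, arrows and relations also shows that $\chi_{\widehat\Pi}$ agrees with $\chi_\Pi$ on integer vectors which take the same value at the three vertices over each $i$.

\begin{proof}[Proof of Proposition~\ref{prop:directed}]
Let $A$ be the algebra presented by $\widehat\Pi_q$. It is directed and has $3(m+1)$ vertices, an even number. Its relations are independent and quadratic, and its quiver has no path of length three. Hence its minimal bimodule resolution consists of the terms for vertices, arrows and relations~\cite{butler-king}, and $\C_{\widehat\Pi_q}$ computes $\RHom_A$. Identify $\K_0(A)$ with the group of dimension vectors. Let $\ell$ be the coordinate at $o=(0,0)$, and let $\lambda'$ be $\pi$ applied to the coordinates at $(1,0),\ldots,(m,0)$.

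Consider the following complexes, which are functorial in finite-dimensional $A$-modules $U$ and $W$.
\begin{enumerate}
\item[(i)] For $0\leq t\leq q$, let $N_t(U,W)$ be the subcomplex of $\C_{\widehat\Pi_t}(U,W)$ which omits the degree zero summand $\Hom(U_o,W_o)$. Its Euler form is $\chi_{\widehat\Pi_t}(v,w)-\ell(v)\ell(w)$.
\item[(ii)] For each arrow $\sigma$ of type $\tau$ or $\tau'$, let $N_\sigma(U,W)=\Hom(\cone U_\sigma,\cone W_\sigma)$. Its Euler form is $(v_{t\sigma}-v_{s\sigma})(w_{t\sigma}-w_{s\sigma})$.
\end{enumerate}
Each of these functors $N$ is termwise exact in both variables. Taking projective resolutions gives $N(U,W)\we\RHom_A(U,N(A,A)\otimes_A^\L W)$. Let $M_1,\ldots,M_p$ be all the bimodule complexes $N(A,A)$, and let $M_0=N_q(A,A)[1]$. Then (a) holds.

Let $v$ be as in (b). The equations from (ii) say that $v$ takes the same value at the three vertices over each $i$. The equations from (i) then say that the forms~\eqref{eq:differences} vanish. Since $v_0=1$, we get an integer solution of $\Sigma$, which proves (b).

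For (c), lift $z$ to a positive solution of $\Sigma$ and take $E=\widehat V$. By Lemma~\ref{lem:vandermonde} and~\eqref{eq:diagonal}, the identity spans the cohomology of each $\C_{\widehat\Pi_t}(E,E)$. Thus, $E$ is exceptional and each $N_t(E,E)$ is acyclic. The complexes $N_\sigma(E,E)$ are acyclic because $E_\sigma$ is invertible.
\end{proof}

\section{A trace formula}\label{sec:trace}

In this section we show how gradings constrain the class of an exceptional object.

\begin{definition}
A {\bf basic dg algebra} over $k$ with $N$ vertices is a finite-dimensional dg algebra
$$R=ke_1\oplus\cdots\oplus ke_N\oplus J,$$
where the $e_i$ are closed orthogonal idempotents of degree zero with sum $1$, and $J$ is a nilpotent dg ideal. Its {\bf Cartan matrix} is $c_{ij}=\chi(e_iRe_j)$. This is the matrix of the Euler form on the modules $Re_i$.

A {\bf weighting} is an additional $\ZZ$-grading of the dg algebra $R$ in which $J$ is homogeneous and the $e_i$ and the differential have weight zero. We identify it with the derivation $\delta$ that multiplies each homogeneous element by its weight, and we set $c^\delta_{ij}=\str(\delta\mid e_iRe_j)$.
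\end{definition}

A {\bf twisted complex} is a finite iterated cone of shifts of the $Re_i$. As a graded module it is a sum $\bigoplus_\alpha Re_{i_\alpha}[d_\alpha]$. Its class is the vector $v\in\ZZ^N$ with $v_i=\sum_{i_\alpha=i}(-1)^{d_\alpha}$.

\begin{proposition}\label{prop:trace}
Let $R$ be a basic dg algebra over a field of characteristic zero, and assume that $c$ is symmetric. If $v$ is the class of an exceptional twisted complex, then
$$v^{\mathrm T}cv=1\qquad\text{and}\qquad v^{\mathrm T}c^\delta v=0$$
for every weighting $\delta$.
\end{proposition}

\begin{proof}
The first equation is $\chi(E,E)=1$, where $E$ is the twisted complex. The endomorphism complex $B$ of $E$ is a finite-dimensional algebra of matrices, with entries in $e_{i_\alpha}Re_{i_\beta}$ in position $(\alpha,\beta)$. Its differential is $D=d+\ad\theta$, where $d$ comes from $R$ and $\theta\in B^1$ satisfies $d\theta+\theta^2=0$.

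Let $\delta$ act on $B$ entry by entry. Applying it to the equation for $\theta$ gives $D(\delta\theta)=0$. Since $\H^1(B)=0$, there is $\Gamma\in B^0$ with $D\Gamma=\delta\theta$. Now
$$[\delta+\ad\Gamma,D]=\ad(\delta\theta)-\ad(D\Gamma)=0,$$
so $\delta+\ad\Gamma$ is a chain map. It kills the identity, which spans $\H^*(B)$. Hence its supertrace on $B$ is zero. The supertrace of $\delta$ is $v^{\mathrm T}c^\delta v$, and it remains to see that $\str(\ad\Gamma)=0$.

Write $\Gamma=\Gamma_0+\Gamma_1$, where $\Gamma_0$ has entries in $\bigoplus ke_i$ and $\Gamma_1$ has entries in $J$. Left and right multiplication by $\Gamma_1$ are nilpotent, so they have supertrace zero. Only the diagonal entries $\gamma_\alpha\in k$ of $\Gamma_0$ contribute, and they give
$$\str(\ad\Gamma)=\sum_{\alpha,\beta}(-1)^{d_\alpha+d_\beta}(\gamma_\alpha-\gamma_\beta)c_{i_\alpha i_\beta}.$$
This vanishes because $c$ is symmetric.
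\end{proof}

\section{Smooth algebras with prescribed exceptional objects}\label{sec:smooth}

We now combine the previous two sections. Along the way we keep track of a property which implies smoothness and which will let us pass to varieties.

\subsection{Stably exceptional categories}

\begin{definition}
A category $\Ascr$ is {\bf stably exceptional} if there is a proper category
$$\Dscr=\langle\Ascr,E_1,\ldots,E_s\rangle,$$
with the $E_i$ exceptional, which has a full exceptional collection. In this case $\Ascr$ is smooth and proper, and $\K_0(\Ascr_k)$ is a free abelian group of finite rank which does not depend on $k$.

A basic dg algebra $R$ with $N$ vertices is {\bf good} if $\Perf(R)$ is stably exceptional and $\K_0(R)$ has rank $N$.
\end{definition}

\begin{lemma}\label{lem:twisted}
If $R$ is good, then the $R_ke_i$ form a basis of $\K_0(R_k)$ and every perfect $R_k$-module is equivalent to a twisted complex.
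\end{lemma}

\begin{proof}
Reduction modulo $J$ gives a map $\K_0(R_k)\to\ZZ^N$ which takes the $R_ke_i$ to the standard basis. A surjection between free abelian groups of rank $N$ is bijective. By Thomason's theorem~\cite[Theorem~2.1]{thomason}, a dense triangulated subcategory which surjects onto $\K_0$ is the whole category. This applies to the subcategory of twisted complexes.
\end{proof}

For an object $F$ of a smooth proper category $\Ascr$, let $\Ascr[F]=\langle\Ascr,E\rangle$ be the category in which $E$ is exceptional and $\RHom(-,E)$ restricts to $\RHom(-,F)$ on $\Ascr$. Every smooth proper category of the form $\langle\Ascr,E\rangle$ arises in this way.

\begin{lemma}\label{lem:onepoint}
Suppose that a smooth proper category $\Bscr$ has a semiorthogonal decomposition into $\Ascr$ and one exceptional object, in either order. Then $\Ascr$ is stably exceptional if and only if $\Bscr$ is.
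\end{lemma}

\begin{proof}
After a mutation, $\Bscr=\Ascr[F]$. If $\Bscr$ is stably exceptional, then clearly so is $\Ascr$. Conversely, take $\Ascr\subseteq\Dscr$ as in the definition. The category $\Dscr[F]$ has a full exceptional collection and contains $\Ascr[F]$ as an admissible subcategory. The cone of the canonical map $F\to E$ lies in $\Ascr[F]$ and generates the right orthogonal of $\Dscr$. Therefore $\Dscr[F]/\Ascr[F]\we\Dscr/\Ascr$, which has a full exceptional collection.
\end{proof}

\subsection{Row and column operations}

For a dg bimodule $M$ over $R$, we write $R\oplus M$ for the trivial square-zero extension. If $R$ is basic and $M$ is finite-dimensional, then $R\oplus M$ is basic with the same vertices.

\begin{lemma}\label{lem:surgery}
Let $R$ be good. Let $U$ and $W$ be finite-dimensional left and right dg $R$-modules with $W\otimes^\L_RU\we0$. Then $R^+=R\oplus(U\otimes_\QQ W)$ is good.
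\end{lemma}

\begin{proof}
Regard $U$ and $W$ as $R^+$-modules through $R^+\to R$ and form the dg algebra
$$T=\begin{pmatrix}R^+&U\\W&\QQ\end{pmatrix}.$$
Here $U\otimes W\to R^+$ is the inclusion and $W\otimes U\to\QQ$ is zero. Let $\epsilon_1,\epsilon_2$ be the diagonal idempotents. We decompose $\Perf(T)$ in two ways.

The module $T\epsilon_2$ is exceptional, and the quotient algebra $R=T/T\epsilon_2T$ fits into an exact sequence of left modules
$$0\to T\epsilon_2\otimes W\to T\epsilon_1\to R\to0.$$
Thus, $R$ is perfect over $T$ and right orthogonal to $T\epsilon_2$, and $\RHom_T(R,R)\we\RHom_T(T\epsilon_1,R)=R$. It follows that $\Perf(T)=\langle\Perf(R),T\epsilon_2\rangle$. In particular, $T$ is smooth and proper.

Next, $W\otimes^\L_{R^+}U\we0$. Indeed, the bar construction relative to $R$ filters this complex with graded pieces the shifts of
$$W\otimes^\L_R(U\otimes W)\otimes^\L_R\cdots\otimes^\L_R(U\otimes W)\otimes^\L_RU,$$
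all of which are acyclic. Let $S$ be the one-dimensional $T$-module at the second vertex. Multiplying by $\epsilon_1$ and $\epsilon_2$, we see that
$$T\epsilon_1\otimes^\L_{R^+}U\to T\epsilon_2\to S$$
is a cofiber sequence. Since $\RHom(T\epsilon_1,S)=0$, we get $\RHom(S,S)\we\RHom(T\epsilon_2,S)=\QQ$. The module $S$ is perfect because $T$ is smooth and proper. So, the first term of the sequence is a compact object in the localizing subcategory generated by $T\epsilon_1$. It therefore lies in the thick subcategory generated by $T\epsilon_1$, which is $\Perf(R^+)$. Hence $\Perf(T)=\langle S,\Perf(R^+)\rangle$.

Now apply Lemma~\ref{lem:onepoint} to both decompositions and compare the ranks of $\K_0$.
\end{proof}

Let $S_j$ be the one-dimensional left or right module at vertex $j$ of a good algebra $R$, and let $Y$ be a finite-dimensional graded vector space. For $i\neq j$ we have $S_j\otimes^\L_RRe_i=0$ and $e_iR\otimes_R^\L S_j=0$. By Lemma~\ref{lem:surgery}, the algebras
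\begin{equation}\label{eq:operations}
R\oplus(Re_i\otimes S_j\otimes Y)\qquad\text{and}\qquad R\oplus(Y\otimes S_j\otimes e_iR)
\end{equation}
are good. The first construction adds $\chi(Y)$ times column $i$ of the Cartan matrix to column $j$, and the second does the same for rows. We call them {\bf operations with target $j$}. They do not change the corner $eRe$ if $e$ is a sum of vertex idempotents other than $e_j$. Every weighting of $R$ extends to them, by giving $S_j$ and $Y$ weight zero.

We also need a good algebra to start from.

\begin{lemma}\label{lem:auslander}
Let $A$ be a directed algebra with $n$ vertices and let $M$ be a bounded complex of finite-dimensional bimodules. Then
$$R_0=\begin{pmatrix}A\oplus M&M\\A&A\end{pmatrix}$$
is a good algebra with $2n$ vertices. Here the upper right entry times the lower left entry lands in $M\subseteq A\oplus M$, and the product in the other order is zero.
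\end{lemma}

\begin{proof}
The two copies of $M$ form a square-zero dg ideal whose quotient is the algebra of lower triangular matrices over $A$. So, $R_0$ is basic. Let $P_i$ and $P_i'$ be the projective modules at vertex $i$ of the first and second blocks. The element $e_i$ in the lower left entry defines a map $P_i'\to P_i$, with cone $Q_i$. We compute
$$\RHom(P_i',P_j')=e_iAe_j,\qquad\RHom(P_i',Q_j)=\cone(e_iAe_j\xrightarrow{1}e_iAe_j)\we0,$$
and then
$$\RHom(Q_i,Q_j)\we\RHom(P_i,Q_j)=\cone\bigl(e_iMe_j\to e_i(A\oplus M)e_j\bigr)\we e_iAe_j.$$
Since $A$ is directed, the $Q_i$ followed by the $P_i'$, each in a suitable order, form a full exceptional collection of length $2n$.
\end{proof}

\subsection{The main construction}

\begin{theorem}\label{thm:algebra}
Given $f\in\ZZ[z_1,\ldots,z_r]$, one can compute a good dg algebra $R$ over $\QQ$ and a homomorphism $\lambda\colon\K_0(R)\to\ZZ\times\ZZ^r$ such that
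$$\{\lambda[E]:E\in\Perf(R_k)\text{ is exceptional}\}=\{\pm(1,z):z\in\ZZ^r,\ f(z)=0\}$$
for every field $k$ of characteristic zero.
\end{theorem}

\begin{proof}
Take the data of Proposition~\ref{prop:directed} and let $n$ be the number of vertices of $A$. We write all forms on $\K_0(A)$ in the basis of indecomposable projectives. Set
$$M=M_0\oplus\bigoplus_{j=1}^p(M_j\oplus M_j[1]).$$
By Proposition~\ref{prop:directed}(a), the Cartan matrix of $A\oplus M$ is $a=\ell\ell^{\mathrm T}$. For $1\leq j\leq p$, let $\delta_j$ be the weighting in which the unshifted copy of $M_j$ has weight one and all other summands have weight zero. Its matrix $c^{\delta_j}$ is $b_j$.

Form $R_0$ as in Lemma~\ref{lem:auslander}, numbering the vertices of its first block $1,\ldots,n$. The weightings $\delta_j$ extend to $R_0$. We will only use operations with targets greater than $n$. Thus, for $e=e_1+\cdots+e_n$, the corner $eRe=A\oplus M$ and its weightings never change.

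\paragraph{Making the Cartan matrix symmetric.}
Let $c_A$ be the Cartan matrix of $A$. It has determinant $1$, and so does $-c_A$ because $n$ is even. We transform the Cartan matrix of $R_0$ as follows:
$$\begin{pmatrix}a&a-c_A\\c_A&c_A\end{pmatrix}\rightsquigarrow\begin{pmatrix}a&-c_A\\c_A&0\end{pmatrix}\rightsquigarrow c=\begin{pmatrix}a&1\\1&0\end{pmatrix}.$$
The first step subtracts the first block column from the second. The second step multiplies the second block column on the right by $-c_A^{-1}$ and the second block row on the left by $c_A^{-1}$. Elementary matrices generate $\mathrm{SL}_n(\ZZ)$, so the Euclidean algorithm realizes both steps by operations~\eqref{eq:operations} with targets greater than $n$.

\paragraph{Adding weightings.}
For each pair $(i,j)$ with $n<j\leq2n$ and $i\neq j$, in turn, perform the column operation~\eqref{eq:operations} with $Y=\QQ\oplus\QQ[1]$. This changes neither $c$ nor the matrix $c^\delta$ of any weighting already present. It also creates a new weighting $\delta_{ij}$, in which the unshifted copy of $Re_i\otimes S_j$ has weight one and the rest of the algebra has weight zero. The matrix $c^{\delta_{ij}}$ has the $i$th column of $c$ as its $j$th column, and its other columns vanish. Hence
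\begin{equation}\label{eq:test}
v^{\mathrm T}c^{\delta_{ij}}v=(cv)_i\,v_j.
\end{equation}

Let $R$ be the resulting good algebra. By Lemma~\ref{lem:twisted}, $\K_0(R)=\ZZ^{2n}$. Define $\lambda$ by applying $(\ell,\lambda')$ to the first $n$ coordinates.

\paragraph{From zeros to objects.}
Suppose that $f(z)=0$, and let $P$ be a bounded complex of finitely generated projective $A$-modules representing the object of Proposition~\ref{prop:directed}(c). The endomorphism complex of $E=Re\otimes_AP$ is
$$\Hom_A(P,eRe\otimes_AP)=\Hom_A(P,P)\oplus\Hom_A(P,M\otimes_AP)\we\QQ.$$
Thus, $E$ is exceptional and stays so over $k$. We have $\lambda[E]=(1,z)$ and $\lambda[E[1]]=-(1,z)$.

\paragraph{From objects to zeros.}
Let $v$ be the class of any exceptional object of $\Perf(R_k)$. By Lemma~\ref{lem:twisted}, Proposition~\ref{prop:trace} applies to it. Suppose that $v_j\neq0$ for some $j>n$. Then~\eqref{eq:test} shows that $(cv)_i=0$ for all $i\neq j$. Since
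$$c^{-1}=\begin{pmatrix}0&1\\1&-a\end{pmatrix},$$
we obtain
$$1=v^{\mathrm T}cv=(cv)^{\mathrm T}c^{-1}(cv)=-(cv)_j^2\,\ell_{j-n}^2\leq0,$$
which is absurd. So, $v$ is supported on the first $n$ coordinates and we can view it as an element of $\K_0(A)$. The equation $v^{\mathrm T}cv=1$ now reads $\ell(v)^2=1$, and the weightings $\delta_j$ give $b_j(v,v)=0$ for $1\leq j\leq p$. After replacing $v$ with $-v$ if necessary, $\ell(v)=1$. Proposition~\ref{prop:directed}(b) gives $f(\lambda'(v))=0$.
\end{proof}

\section{From algebras to varieties}\label{sec:geometry}

It remains to realize a stably exceptional category as the orthogonal complement of an exceptional collection on a tower. We use the projective bundle formula~\cite{orlov-bundles}: if $\Vscr$ has rank $d$ on $X$, then
$$\Perf(\PP(\Vscr))=\langle\Perf(X),\Perf(X)(1),\ldots,\Perf(X)(d-1)\rangle.$$
In particular, every tower has a full exceptional collection which contains $\Oscr$.

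\begin{lemma}[cf.~\cite{orlov-gluing}]\label{lem:tower}
Let $\Dscr$ be a proper category with a full exceptional collection. There is a tower $X$ and a fully faithful functor $\Dscr\to\Perf(X)$ which takes this collection to a subsequence of a full exceptional collection.
\end{lemma}

\begin{proof}
We induct on the length, starting with a point. Write $\Dscr=\Dscr'[F]$ and suppose that $\Dscr'\subseteq\Perf(X)$ is embedded as claimed. After shifting the last exceptional object, we can represent $F$ by a complex of vector bundles in degrees $0,\ldots,d$ with $d\geq1$.

Let $L$ be the exact Koszul complex on $\PP^d$. Its term in degree $-j$ is a sum of copies of $\Oscr(-j)$, and $L^0=\Oscr$. The complex $F\boxtimes L$ on $X\times\PP^d$ is a bounded exact complex of vector bundles. So, the subcomplex consisting of its terms of nonnegative degree is quasi-isomorphic to a vector bundle $\Vscr$. This subcomplex contains $F\boxtimes\Oscr$, and the quotient is built from bundles $F^i\boxtimes\Oscr(-j)$ with $1\leq j\leq d$. Hence the derived pushforward of $\Vscr$ to $X$ is $F$. Adding copies of $\Oscr(-1)$ preserves this property and makes the rank at least two.

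Let $X'=\PP(\Vscr)$, with the convention that $\Oscr_{X'}(1)$ pushes forward to $\Vscr$. Pull $\Dscr'$ back to $X'$. For $G\in\Dscr'$ we have, naturally in $G$,
$$\RHom(G,\Oscr_{X'}(1))\we\RHom(G,F)\qquad\text{and}\qquad\RHom(\Oscr_{X'}(1),G)\we0.$$
Thus, $\langle\Dscr',\Oscr_{X'}(1)\rangle\we\Dscr$. In the projective bundle formula for $X'$, the first component has a full exceptional collection containing that of $\Dscr'$, and the second has one containing $\Oscr_{X'}(1)$. This completes the induction.
\end{proof}

\begin{proposition}\label{prop:geometric}
Given a good dg algebra $R$, one can compute a tower $X$, an exceptional collection $E_1,\ldots,E_s$ on $X$, and an equivalence $\Perf(R)\we\langle E_1,\ldots,E_s\rangle^\perp$.
\end{proposition}

\begin{proof}
Choose $\Dscr\supseteq\Perf(R)$ as in the definition of a stably exceptional category and apply Lemma~\ref{lem:tower}. Mutating the other members of the full collection on $X$ to the right of $\Dscr$, we obtain $\Perf(X)=\langle\Perf(R),E_1,\ldots,E_s\rangle$. This proves existence.

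To compute the data, we search for them. A tower has a full strong exceptional collection of line bundles: at each stage, twist the vector bundle by a sufficiently ample line bundle before applying the projective bundle formula. Thus, $\Perf(X)\we\Perf(\Lambda)$ for a computable directed algebra $\Lambda$. Our embedding is given by a $\Lambda$-$R$-bimodule $\Phi$. The finite bimodule resolution of $\Lambda$, together with Lemma~\ref{lem:twisted} and duality for perfect $R$-modules, shows that $\Phi$ is an iterated cone of bimodules $\Lambda e'\otimes e_iR$. In particular, it has a finite-dimensional model.

Now enumerate all towers with such line bundles, all finite-dimensional dg bimodules $\Phi$, and all finite lists of perfect complexes $E_j$, everything being defined over $\QQ$. Full faithfulness, exceptionality and semiorthogonality are checked by computing cohomology. Generation is witnessed by writing each projective $\Lambda$-module as an iterated cone of shifts of the $\Phi e_i$ and $E_j$, and we enumerate these witnesses as well. The search stops because a solution exists.
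\end{proof}

Theorem~\ref{thm:realization} follows from Theorem~\ref{thm:algebra} and Proposition~\ref{prop:geometric}.

\begin{corollary}\label{cor:undecidable}
Fix a field $k$ of characteristic zero. No algorithm decides whether a given exceptional collection on a tower over $\QQ$ is contained in a longer one over $k$. No algorithm decides whether $\Perf(R_k)$ has an exceptional object, for a given smooth finite-dimensional dg algebra $R$ over $\QQ$.
\end{corollary}

\begin{proof}
An object inserted anywhere in an exceptional collection can be mutated to the left end. So, a collection can be lengthened exactly when its right orthogonal contains an exceptional object. For the algebra and the collection attached to $f$, this happens if and only if $f$ has an integer zero, and that is undecidable~\cite{matiyasevich}.
\end{proof}

\section{Examples}\label{sec:examples}

The full statement of the theorem of Davis--Putnam--Robinson--Matiyasevich is that every recursively enumerable set of integers is the set of first coordinates of the integer zeros of some polynomial~\cite{matiyasevich}. This gives an answer to Question~\ref{q:2} which is already undecidable on a single variety.

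\begin{corollary}\label{cor:re}
Let $S$ be a recursively enumerable set of positive integers. There are a complex tower $X$, an exceptional collection on $X$ with right orthogonal $\Ascr$, and an object $F\in\Ascr$ such that
$$S=\{|\chi(F,E)|:E\in\Ascr\text{ is exceptional}\}.$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:realization} to a polynomial whose zeros project onto $S$. The matrix $c$ in the proof of Theorem~\ref{thm:algebra} is unimodular. Hence the coordinate of $\lambda$ corresponding to $z_1$ has the form $\chi(F,-)$.
\end{proof}

\begin{example}
One can take $S$ to be the set of primes. One can also take it to be the set of indices of halting Turing machines. In that case, no algorithm decides for a given $d$ whether the fixed category $\Ascr$ contains an exceptional object $E$ with $\chi(F,E)=d$.
\end{example}

\begin{example}
There is a polynomial $f$ which has an integer zero if and only if ZFC is inconsistent, and this equivalence is provable in ZFC. If ZFC is consistent, then the exceptional collection attached to $f$ is maximal, but ZFC does not prove that it is.
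\end{example}

\begin{remark}
The form $c$ represents $1$ for every $f$. Indeed, $\ell$ is a coordinate of the dimension vector, so it takes the value $1$. Thus, $\K_0(\Ascr)$ always contains numerically exceptional classes, and the Euler form alone never certifies maximality in these examples.
\end{remark}

\small
\begin{thebibliography}{99}

\bibitem{antieau-elmanto} B.~Antieau and E.~Elmanto, \emph{Descent for semiorthogonal decompositions}, Adv. Math. \textbf{380} (2021).

\bibitem{auel-bernardara} A.~Auel and M.~Bernardara, \emph{Semiorthogonal decompositions and birational geometry of del Pezzo surfaces over arbitrary fields}, Proc. Lond. Math. Soc. \textbf{117} (2018), 1--64.

\bibitem{auslander} M.~Auslander, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, 1971.

\bibitem{bondal-kapranov} A.~Bondal and M.~Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. \textbf{35} (1990), 519--541.

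\bibitem{butler-king} M.~C.~R. Butler and A.~D. King, \emph{Minimal resolutions of algebras}, J. Algebra \textbf{212} (1999), 323--362.

\bibitem{crawley-boevey} W.~Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, Representations of algebras (Ottawa, 1992), CMS Conf. Proc. \textbf{14} (1993), 117--124.

\bibitem{efimov} A.~Efimov, \emph{Wall finiteness obstruction for DG categories}, preprint, 2023.

\bibitem{krah} J.~Krah, \emph{A phantom on a rational surface}, Invent. Math. \textbf{235} (2024), 1009--1018.

\bibitem{kuleshov-orlov} S.~Kuleshov and D.~Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. \textbf{44} (1995), 479--513.

\bibitem{kuznetsov-jh} A.~Kuznetsov, \emph{A simple counterexample to the Jordan--H\"older property for derived categories}, arXiv:1304.0903.

\bibitem{kuznetsov-rationality} A.~Kuznetsov, \emph{Derived categories view on rationality problems}, Rationality problems in algebraic geometry, Lecture Notes in Math. \textbf{2172}, Springer, 2016, 67--104.

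\bibitem{lin-zhang-zhang} X.~Lin, N.~Zhang, and S.~Zhang, \emph{Stably irrational varieties with full exceptional collections}, arXiv:2612.20802.

\bibitem{liu-shen} Y.~Liu and Y.~Shen, \emph{Phantom categories on 3-vertex directed DG quivers}, arXiv:2609.27191.

\bibitem{matiyasevich} Yu.~Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem{orlov-bundles} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

\bibitem{orlov-gluing} D.~Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. \textbf{302} (2016), 59--105.

\bibitem{orlov-twisted} D.~Orlov, \emph{Smooth DG algebras and twisted tensor product}, Russian Math. Surveys \textbf{78} (2023).

\bibitem{poonen} B.~Poonen, \emph{Undecidable problems: a sampler}, Interpreting G\"odel, Cambridge Univ. Press, 2014, 211--241.

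\bibitem{rudakov} A.~Rudakov, \emph{The Markov numbers and exceptional bundles on $\PP^2$}, Math. USSR-Izv. \textbf{32} (1989), 99--112.

\bibitem{seidel-solomon} P.~Seidel and J.~Solomon, \emph{Symplectic cohomology and $q$-intersection numbers}, Geom. Funct. Anal. \textbf{22} (2012), 443--477.

\bibitem{thomason} R.~W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

\end{thebibliography}

\end{document}
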